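\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs,url}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\E{\mathbf{E}}
\def\e{\mathbf{e}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem*{iprob}{Problem}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[lemma]{Definition}

\begin{document}

\title{Limit points of the ramification density of triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari and Chen showed that, with eleven exceptions, the quaternion algebra
of a cocompact triangle group ramifies at some real place. We determine how
small the proportion of ramified real places can be in the limit. Its limit
points below $1/4$ are exactly the numbers $g/(4g+2)$ with $g\ge1$, and we list
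the families which produce them. In particular the smallest limit point is
$1/6$. For an arbitrary triangle with rational angles and level $N$, outside six
classical families, we prove that the proportion lies between $1/6$ and $2/3$ up
to an error $O(2^{\omega(N)}/\varphi(N))$. Both constants and the order of the
error are optimal. The proofs use no machine computation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The main results}

Let $\Delta=\Delta(p,q,r)$ be a cocompact hyperbolic triangle group, let
\[K=\Q(\cos(\pi/p),\cos(\pi/q),\cos(\pi/r))\]
be its trace field, and let $B/K$ be its quaternion algebra. The
\emph{ramification density} $\rho(\Delta)$ is the proportion of real places of
$K$ at which $B$ ramifies. A number field over which $\Delta$ has a matrix model
must split $B$, so at least a proportion $\rho(\Delta)$ of its embeddings are
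not real.

Waterman and Maclachlan~\cite{WM} proved that $\rho(\Delta)=0$ only finitely
often. Calegari and Chen~\cite{CC} proved that it happens for exactly eleven
groups, the Hilbert series. McMullen~\cite{McM} showed that the nonzero values
of $\rho$ are bounded away from zero, and the main result of the recent
note~\cite{Cal} is that, for triangle groups, their infimum is $1/12$. The
following question is raised in a footnote to~\cite[\S2.1]{CC}.

\begin{iprob} What is the smallest limit point of the ramification density?
\end{iprob}

By a limit point we mean a limit of $\rho$ along a sequence of distinct triples.
We shall see that the answer is $1/6$. Moreover, the constant $1/12$ can be
tripled, asymptotically, once the following triples are set aside.

\begin{df}\label{lean} The \emph{lean families}, and their indices $j$, are
given in the table. The parameter of each family is $n$, and the order of the
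entries is ignored. In the first row $u,v$ are coprime positive integers with
$u$ odd and $v$ even.
\begin{center}
\begin{tabular}{lc}
\toprule
$(p,q,r)$ & $j$\\
\midrule
$n\cdot(uv,\ u(u+v),\ v(u+v))$ & $u(u+v)$\\
$n\cdot(5,6,10)$ & $7$\\
$n\cdot(3,5,15)$, \ $n\cdot(30,35,42)$, \ $(6,n,2n)$ & $9$\\
$n\cdot(4,9,36)$ & $21$\\
$n\cdot(5,8,20)$ & $33$\\
$n\cdot(3,4,24)$ & $65$\\
$n\cdot(21,33,77)$ & $105$\\
\bottomrule
\end{tabular}
\end{center}
\end{df}

\begin{ithm}\label{A} Let $\Delta=\Delta(p,q,r)$ be hyperbolic and cocompact,
with $p\le q\le r$.
\begin{enumerate}
\item Along a lean family of index $j$, the density $\rho(\Delta)$ tends to
$\frac14(1-\frac1j)$.
\item If $(p,q,r)$ lies in no lean family, then, with $\ell$ running over primes,
\[\rho(\Delta)\ge\frac14-\frac{6}{r^{1/4}}\prod_{\ell\mid 2pqr}\frac{2\ell}{\ell-1}
=\frac14-O_\varepsilon(r^{-1/4+\varepsilon}).\]
\item The limit points of $\rho(\Delta)$ in $[0,1/4)$ are exactly
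\[\frac16,\ \frac15,\ \frac3{14},\ \frac29,\ \dots,\ \frac{g}{4g+2},\ \dots.\]
For each $\varepsilon>0$, all but finitely many triples with
$\rho(\Delta)<\frac14-\varepsilon$ lie in the finitely many lean families of
index less than $1/(2\varepsilon)$.
\end{enumerate}
\end{ithm}

McMullen defines the ramification density for every triangle with angles
$\pi a_1,\pi a_2,\pi a_3$, where $a\in(\Q/2\Z)^3$: it is the proportion of Galois
conjugates of the triangle which are spherical. Triangle groups are the case
$a=(1/p,1/q,1/r)$. To state our result in this generality, let
$T\subset(\R/\Z)^4$ be the torus of points whose coordinates sum to zero, and put
\[x(a)=\tfrac12\,(1+a_1+a_2+a_3,\ 1+a_1-a_2-a_3,\ 1-a_1+a_2-a_3,\ 1-a_1-a_2+a_3)\in T.\]
The density depends only on $x=x(a)$, and we write it as $\rho(x)$. The order $N$
of $x$ is called the \emph{level}. We say that $x$ is \emph{special} if, after
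permuting coordinates, it has one of the forms
\begin{equation}\label{special}
\begin{gathered}
(0,s,t,-s-t),\qquad (s,-s,t,-t),\qquad (t,t+\tfrac12,-2t,\tfrac12),\\
(t,t+\tfrac12,2t+\tfrac12,-4t),\qquad (t,t+\tfrac13,t+\tfrac23,-3t),\qquad
(t,t,\tfrac12-t,\tfrac12-t).
\end{gathered}
\end{equation}
Special points have density $0$ or $1$. Write $\omega(N)$ for the number of
prime factors of $N$, and set
\[\delta(N)=2^{\omega(N)}/\varphi(N)=O_\varepsilon(N^{-1+\varepsilon}).\]

\begin{ithm}\label{B} There is an absolute constant $C$ such that every
non-special torsion point $x\in T$ of level $N$ satisfies
\[\frac16-C\delta(N)\le\rho(x)\le\frac23+C\delta(N).\]
These inequalities also hold with $C$ replaced by $\frac32N^{2/3}$. Infinitely
many triangle groups have $\rho=\frac16-\frac14\delta(N)$, and
$\rho(\Delta(2,3,n))\to\frac23$.
\end{ithm}

\begin{icor}\label{C}\leavevmode
\begin{enumerate}
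\item The quaternion algebra of every cocompact triangle group ramifies at no
fewer than $\frac16[K:\Q]-O(2^{\omega(pqr)})$ real places.
\item Every non-special torsion point of level at least $10^{23}$ satisfies
$\frac1{12}<\rho<\frac34$.
\end{enumerate}
\end{icor}

The second part makes both of McMullen's spectral gaps~\cite{McM} effective. One
would like to know that $\rho\in\{0,1\}\cup[1/12,4/5]$ for \emph{every} rational
triangle; the value $4/5$ is taken at $(2,3,11)$. We do not prove this. The
corollary leaves finitely many levels, but far too many to check directly. For
the same reason, our theorems do not replace those of~\cite{CC,Cal} for small
triples. We also leave open whether triangles not coming from triangle groups
give further limit points between $1/6$ and $1/4$.

\subsection{Sums of sawtooth functions}

Whether a triangle is spherical is decided by a sum of four sawtooth functions,
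and such sums have been studied in other guises. Their vanishing on a Galois
orbit characterizes Hodge classes on Fermat surfaces, which were classified by
Aoki and Shioda~\cite{AS,Aoki}. The second through fifth families
in~\eqref{special} are their decomposable and standard elements; compare also
the exceptional flats of~\cite[\S6]{McM}. Mean squares of sawtooth sums on a
circle are the main tool in the work of Bell--Bober~\cite{BB} and
Soundararajan~\cite{Sou} on factorial ratios. Lemma~\ref{formula} is a shifted
form of the classical correlation formula used there. The function $D$ of
\S\ref{upper} is familiar from the Lyapunov exponents of cyclic
covers~\cite{EKZ}. We prove what we need of all this. We use nothing
from~\cite{Cal}, and have compared our results only with its stated main theorem.

\subsection{The strategy}

We follow McMullen in comparing a large Galois orbit with cosets of a subtorus,
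and Calegari and Chen in moving along a real line through the given point. Where
they look for one spherical conjugate on the line, we count them all
(\S\ref{sec:count}). This reduces everything to the densities of lines.

The main step is the sharp lower bound $1/6$ for lines, proved in
\S\ref{sec:fourier}. Along a line, the sawtooth sum is essentially the argument
of a rational function whose Taylor coefficients are cyclotomic integers. Its
first nonzero Fourier coefficient is therefore large on average over conjugates,
which already gives the bound $1/(2\pi)=0.159\ldots$. A congruence modulo $2$ for
a second coefficient raises this to $1/6$. The lines that arise from triangle
groups are analyzed exactly in \S\S\ref{sec:grow},~\ref{sec:fixed}, and the
theorems are deduced in \S\ref{sec:end}.

\subsection{Preliminaries}

We write $\e(y)=\exp(2\pi iy)$, $\|y\|$ for the distance from $y$ to $\Z$, and
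$|\cdot|$ for the $\ell^1$ norm of a vector. The symbol $\E$ denotes the average
over $k\in\widehat\Z^\times$, and $\sigma_k$ is the automorphism raising roots of
unity to the $k$th power. For $y\notin\Z$ let $\psi(y)=\{y\}-\frac12$.

The triangle $a$ is spherical when its Gram determinant
\[1-\sum_i\cos^2\pi a_i-2\prod_i\cos\pi a_i=-4\prod_{i=1}^4\sin\pi x_i(a)\]
is positive. The algebra $B$ ramifies at the place $\sigma_k$ exactly when
$(k/p,k/q,k/r)$ is spherical~\cite{Tak,NV}. The real numbers $x_i(a)$ sum to $2$.
Hence a point $x$ is spherical exactly when no coordinate vanishes and
\[F(x):=\sum_{i=1}^4\psi(x_i)\in\{-1,0,1\}\]
is nonzero. Since $x(ka)=kx(a)$, a torsion point with nonzero coordinates has
\[\rho(x)=\E\,|F(kx)|.\]
The distribution relations for $\psi$ give $\rho=0$ on the first five families
of~\eqref{special}, and $\rho=1$ on the rest of the sixth. The sixth family
consists of the triangles with two right angles.

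\begin{df} A \emph{line} is a subset $L=\theta+\R m$ of $T$ on which no coordinate
vanishes identically, where $\theta$ is torsion and $m\in\Z^4$ is primitive with
$\sum m_i=0$. It is \emph{special} if it lies in one of the
families~\eqref{special}. We put
\[f_k(t)=F(k\theta+tm),\qquad \rho_k=\int_0^1|f_k(t)|\,dt,\qquad\rho(L)=\E\,\rho_k.\]
\end{df}

These densities do not depend on the choice of the torsion point $\theta\in L$.
If $m=(1,-1,0,0)$, then $f_k$ takes at most two values, which are consecutive
integers. So it does not change sign, and
\begin{equation}\label{twoconst}
\rho_k=|\psi(k\theta_3)+\psi(k\theta_4)|.
\end{equation}

\begin{lemma}\label{norm} A nonzero cyclotomic integer $\alpha$ satisfies
$\E\log|\sigma_k\alpha|\ge0$ and $\E|\sigma_k\alpha|\ge1$. For $\xi\in\Q/\Z$ we
have $\E\|k\xi\|\ge\frac16$ if $\xi\ne0$, and $\E\|k\xi\|\le\frac13$ if
$\xi\ne\frac12$.
\end{lemma}

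\begin{proof} The norm of $\alpha$ is a nonzero integer, which with Jensen's
inequality gives the first claim. Next,
$\|y\|=\frac1\pi\arcsin(\frac12|1-\e(y)|)$ is an increasing convex function of
$|1-\e(y)|$, so $\E\|k\xi\|\ge\frac1\pi\arcsin\frac12=\frac16$. Finally, use
$\|y\|+\|y+\frac12\|=\frac12$.
\end{proof}

\section{Fourier Analysis on Lines}\label{sec:fourier}

The key result is the following.

\begin{ithm}\label{lines} Every non-special line satisfies
$\frac16\le\rho(L)\le\frac23$.
\end{ithm}

\subsection{A rational function}

For $m_i\ne0$ let $\epsilon_i$ be the sign of $m_i$, and put
\[X_i=\e(\epsilon_i\theta_i)z^{|m_i|},\qquad R(z)=\prod_{m_i\ne0}(1-X_i)^{\epsilon_i},
\qquad \log R(z)=\sum_{n\ge1}\gamma_nz^n.\]
The Taylor coefficients of $R$ are cyclotomic integers. The expansion
\begin{equation}\label{saw}
\psi(y)=-\sum_{n\ne0}\frac{\e(ny)}{2\pi in}
\end{equation}
shows that
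\begin{equation}\label{coeff}
2\pi i\,\widehat{f_k}(n)=\sigma_k\gamma_n\qquad(n\ge1).
\end{equation}

\begin{lemma}\label{nonconstant} If $L$ is not special, then $R\ne1$.
\end{lemma}

\begin{proof} Suppose $R=1$. Note that $X_i$ is the restriction of
$\e(\epsilon_ix_i)$ to $L$. Up to symmetry there are four sign patterns.

If $1-X_1=1-X_2$, then $x_1+x_2=0$. If $(1-X_1)(1-X_2)=1-X_3$, then $X_2=-X_1$ and
$X_3=X_1^2$, which is the third family. If $(1-X_1)(1-X_2)=(1-X_3)(1-X_4)$, then
the two pairs have the same product and hence the same sum. So $X_1$ equals $X_3$
or $X_4$, which is the second family.

If $(1-X_1)(1-X_2)(1-X_3)=1-X_4$, then $X_4=X_1X_2X_3$ and
\[X_1+X_2+X_3=X_1X_2+X_1X_3+X_2X_3.\]
When the three degrees agree, both sides vanish and we get the fifth family.
Otherwise the terms of lowest degree on the left must cancel, say $X_2=-X_1$.
Then $X_3=-X_1^2$, which is the fourth family.
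\end{proof}

\subsection{An extremal problem}

\begin{lemma}\label{extremal} Let $f:\R/\Z\to[-1,1]$ be measurable and $\nu\ge1$.
Suppose that $2\pi i\widehat f(\nu)=1$ and $4\pi i\widehat f(2\nu)=U+iV$ with
$U,V$ real. Put $\lambda=2/\sqrt3-1$ and $\mu=2-\sqrt3$. Then
\begin{align}
\int|f|&\ge\frac16+\frac{\lambda}{4\pi}\,(|U|-1),\label{extU}\\
\int|f|&\ge\frac16+\frac{\mu}{4\pi}\,\bigl(\max(|V|,1)-\sqrt3\bigr).\label{extV}
\end{align}
\end{lemma}

\begin{proof} With $\phi=2\pi\nu t$, the hypotheses give
\[\int f\sin\phi\,dt=\frac1{2\pi},\qquad\int f\sin2\phi\,dt=\frac U{4\pi},\qquad
\int f\cos2\phi\,dt=\frac V{4\pi}.\]
Given a real function $g$, let $f_0$ be the sign of $g$ where $|g|>1$, and zero
elsewhere. Pointwise $|f|-fg\ge|f_0|-f_0g$, so
\[\int|f|\ge\int|f_0|+\int fg-\int f_0g.\]

First take $g=\sin\phi+\lambda\sin2\phi$. It is odd, it is positive on $(0,\pi)$
with a single critical point there, and it equals $1$ at $\pi/3$ and $\pi/2$. So
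$f_0$ is supported on $\pm(\pi/3,\pi/2)$, and
\[\int|f_0|=\frac16,\qquad\int f_0g=\frac1{2\pi}+\frac\lambda{4\pi}.\]
This gives~\eqref{extU} for $U\ge0$. For $U<0$ use $g(\pi-\phi)$.

Next take $g=\sin\phi-\mu\cos2\phi=s-\mu+2\mu s^2$, where $s=\sin\phi$. We have
$g\ge-\mu-1/(8\mu)>-1$, and $g>1$ exactly when $s>\sqrt3/2$. So $f_0$ is the
indicator function of $(\pi/3,2\pi/3)$, and
\[\int|f_0|=\frac16,\qquad\int f_0g=\frac1{2\pi}+\frac{\mu\sqrt3}{4\pi}.\]
Using $g(\phi)$ or $-g(-\phi)$ according to the sign of $V$ gives~\eqref{extV}
when $|V|\ge1$. When $|V|<1$, the right side of~\eqref{extV} is less than
$0.152$, while $\int|f|\ge1/(2\pi)>0.159$.
\end{proof}

\subsection{The lower bound in Theorem~\ref{lines}}

By Lemma~\ref{nonconstant} we can write $R=1+\alpha z^\nu+\cdots$ with
$\alpha\ne0$. Let $\alpha'$ be the coefficient of $z^{2\nu}$ in $R$. Then
\[\gamma_\nu=\alpha,\qquad 2\gamma_{2\nu}=2\alpha'-\alpha^2.\]

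Suppose first that $\alpha$ is not a root of unity. By Kronecker's theorem, the
totally real algebraic integer $\sqrt{\alpha\overline\alpha}$ is not $1$. A
theorem of Schinzel~\cite{Sch} says that, for a totally real algebraic integer
other than $0,\pm1$, the mean of $\log^+|\cdot|$ over its conjugates is at least
$\frac12\log\frac{1+\sqrt5}2>0.24$. Also
\[s\ge\tfrac78+\tfrac35\log s+\tfrac9{10}\log^+s\qquad(s>0),\]
because $s-c\log s\ge c-c\log c>\frac78$ for $c=\frac35$ and $c=\frac32$. With
Lemma~\ref{norm} we get $\E|\sigma_k\alpha|>1.09>\pi/3$. By~\eqref{coeff},
$\rho(L)\ge\E|\sigma_k\alpha|/(2\pi)>1/6$.

Suppose now that $\alpha$ is a root of unity. Moving the base point to
$\theta+t_0m$, with $t_0$ rational, replaces $R(z)$ by $R(\e(t_0)z)$. So we may
assume $\alpha=1$. Lemma~\ref{extremal} then applies to every $f_k$, with
\[U_k+iV_k=\sigma_k(2\alpha'-1).\]
The number $U_k$ is the conjugate by $\sigma_k$ of the cyclotomic integer
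$\alpha'+\overline{\alpha'}-1$. If this integer is nonzero, then $\E|U_k|\ge1$,
and~\eqref{extU} gives $\rho(L)\ge1/6$.

If it is zero, then $1+V_k^2=4|\sigma_k\alpha'|^2$. Put $M_k=\max(|V_k|,1)$. Since
$\log(1+s^2)$ is concave for $s\ge1$,
\[\log\bigl(1+(\E M_k)^2\bigr)\ge\E\log(1+M_k^2)\ge\log4+2\,\E\log|\sigma_k\alpha'|\ge\log4.\]
Thus $\E M_k\ge\sqrt3$, and~\eqref{extV} gives $\rho(L)\ge1/6$. \qed

\subsection{The upper bound in Theorem~\ref{lines}}\label{upper}

Let $b(y)=\{y\}(1-\{y\})$, a function with mean $1/6$. Note that
$a_i\equiv x_1+x_{i+1}\bmod1$, and define on $T$
\[D=\sum_{i=1}^4b(x_i)-\sum_{i=1}^3b(a_i).\]
If $\sum\{x_i\}=1$, both sums equal $2\sum_{i<j}\{x_i\}\{x_j\}$. Since $D$ is
even, it vanishes at every spherical point. The region $F=0$ is the image of the
octahedron $|a|<1$, and there
\[D=\Bigl(1-\sum a_i^2\Bigr)-\sum(|a_i|-a_i^2)=1-|a|.\]
On a chord of the octahedron with endpoints $P,Q$ we have
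$|(1-s)P+sQ|\ge|1-2s|$, so $D$ has mean at most $1/2$ on the chord. Writing $D_k$
for the mean of $D$ on $k\theta+\R m$, we conclude that
\begin{equation}\label{chord}
1-\rho_k\ge2D_k.
\end{equation}
We distinguish cases according to which of the $x_i$ and $a_i$ are constant on
$L$, using Lemma~\ref{norm} throughout.

If none is constant, then $D_k=1/6$ and~\eqref{chord} suffices.

If exactly one coordinate, say $x_4$, is constant, then no $a_i$ is constant, and
$D_k=b(kx_4)$. For $x_4=1/2$, use~\eqref{chord}. Otherwise, the bound
$D\le2\|x_4\|$ on the octahedron gives $1-\rho_k\ge\frac12(1-\|kx_4\|)$, whose
average is at least $1/3$.

If two coordinates are constant, use~\eqref{twoconst} and
$|\psi(y)|=\frac12-\|y\|$.

If only $a_1$ is constant, put $u=\|ka_1\|$, so that $D_k=\frac13-u(1-u)$. The
chord argument, applied to $(a_2,a_3)$, shows that $D$ has mean at most $(1-u)/2$
on each chord. Hence
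\[1-\rho_k\ge\frac2{3(1-u)}-2u\ge\frac13-\frac12\Bigl(u-\frac13\Bigr),\]
the last step by convexity. If $a_1\equiv1/2$, the middle term is $1/3$.
Otherwise $\E u\le1/3$.

Finally, suppose $a_1$ and $a_2$ are constant. A point $a\in[0,1]^3$ is spherical
when $|1-a_1-a_2|<a_3<1-|a_1-a_2|$, so
\begin{equation}\label{twoangles}
\rho(L)=2\,\E\min(\|ka_1\|,\|ka_2\|).
\end{equation}
This is at most $2/3$ unless $a_1\equiv a_2\equiv1/2$, in which case $L$ is
special. \qed

\subsection{An exact formula}

For $\xi\in\Q/\Z$ of order $n$, define
\[\beta(\xi)=n^{-2}\prod_{\ell\mid n}(-\ell).\]
This is a multiplicative function of $n$, with $|\beta(\xi)|\le1/n$ and
$\beta(0)=1$. For $\xi\ne0$ we have $-\frac12\le\beta(\xi)\le\frac16$. The only
orders $1<n<18$ with $\beta>0$ are $6,10,12,14,15$, and the corresponding values
are $\frac16,\frac1{10},\frac1{24},\frac1{14},\frac1{15}$.

\begin{lemma}\label{formula} Suppose at most one $m_i$ vanishes. For $m_im_j\ne0$,
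write $m_i/m_j=u/v$ in lowest terms and put
$c_{ij}=\beta(v\theta_i-u\theta_j)/(uv)$. Then
\[12\rho(L)=4+2\sum_{m_i=0}\beta(\theta_i)+2\sum_{i<j,\ m_im_j\ne0}c_{ij}.\]
\end{lemma}

\begin{proof} Let $B_2(y)=\frac16-b(y)=\sum_{n\ne0}\e(ny)/(2\pi^2n^2)$. From
$\sum_{h\bmod d}B_2(h/d)=1/(6d)$ and M\"obius inversion we get
$6\,\E B_2(k\xi)=\beta(\xi)$. Now expand $\rho_k=\int f_k^2$. By~\eqref{saw},
\[\int_0^1\psi(k\theta_i+m_it)\,\psi(k\theta_j+m_jt)\,dt
=\frac{B_2(k(v\theta_i-u\theta_j))}{2uv}\]
when $m_im_j\ne0$. A constant coordinate is orthogonal to the others and
contributes $\psi(k\theta_i)^2=\frac1{12}+B_2(k\theta_i)$.
\end{proof}

\begin{lemma}\label{finite} Only finitely many non-special lines have
$\rho(L)\notin[\frac15,\frac35]$.
\end{lemma}

\begin{proof} Take a sequence of distinct non-special lines whose densities
converge. It suffices to show that the limit lies in $[\frac14,\frac7{12}]$. We
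pass to subsequences freely.

Suppose at most one $m_i$ vanishes. Each term after the first in
Lemma~\ref{formula} is attached to a character of $T$, either $x_i$ or
$vx_i-ux_j$. If the term does not tend to zero, we may assume that the character
and its value on $L$ are fixed. Two independent conditions of this kind leave
only finitely many lines. The characters of two different terms are independent
unless they are $x_i+x_j$ and the complementary sum. So the limit of $12\rho(L)$
is one of
\[4,\qquad4+2\beta(\theta_i),\qquad4+2c_{ij}\ \ (uv\ne-1),\qquad4-4\beta(\theta_i+\theta_j).\]
All of these lie in $[3,6]$, since $\theta_i+\theta_j\ne0$ in the last case.

Otherwise we may assume that $m=(1,-1,0,0)$ and that the order of $\theta_3$
tends to infinity. Then $k\theta_3$ equidistributes, even when $k$ is confined to
a fixed residue class. By~\eqref{twoconst} and Lemma~\ref{norm}, the limit is at
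most $\frac14+\frac13$. Put $\xi=\theta_3+\theta_4\ne0$. If the order of $\xi$
tends to infinity, then $\rho(L)\ge\E\|k\xi\|\to\frac14$. If $\xi$ is fixed,
then~\eqref{twoconst} shows that the limit is
$2\,\E\,b(k\xi)=\frac13(1-\beta(\xi))\ge\frac5{18}$.
\end{proof}

\section{From Lines to Galois Orbits}\label{sec:count}

\subsection{A counting lemma}

In this section $x\in T$ has level $N$ and nonzero coordinates. Let $\Lambda_x$
be the lattice of vectors in $\R^4$ with sum zero whose image in $T$ is a
multiple of $x$.

\begin{lemma}\label{count} If $0\ne v\in\Lambda_x$ and $L=x+\R v$, then
\[|\rho(x)-\rho(L)|\le\tfrac12|v|\,N\delta(N)=\tfrac12|v|\prod_{\ell\mid N}\frac{2\ell}{\ell-1}.\]
\end{lemma}

\begin{proof} Let $m$ be the primitive direction of $L$. The circle $\R m$ meets
$\Z x$ in a cyclic group $H$ generated by $m/n$ for some $n\mid N$, and
$|m|/n\le|v|$. Fix $k$. The point $kx+hm/n$ is a conjugate of $x$ exactly when it
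lies in no subgroup $\ell\Z x$ with $\ell\mid N$. If $H\subset\ell\Z x$, this puts
no condition on $h$. Otherwise $\ell\mid n$, and it excludes one class of $h$
modulo $\ell$. Let $P$ be the product of the primes of the second kind.

By inclusion--exclusion, an arc of length $s$ in $\R/\Z$ contains
$sn\varphi(P)/P$ admissible fractions $h/n$, up to an error of at most
$2^{\omega(P)}$. The function $f_k$ has at most $|m|$ discontinuities, none at an
admissible fraction, so its support consists of at most $|m|/2$ arcs. The
proportion of spherical points among the conjugates in $kx+H$ therefore differs
from $\rho_k$ by at most
\[\frac{|m|}{2n}\cdot\frac{2^{\omega(P)}P}{\varphi(P)}\le\tfrac12|v|\,N\delta(N).\]
Now average over $k$.
\end{proof}

\subsection{Choosing the line}

\begin{lemma}\label{fixedline} If $x$ lies on a given line $L$, then
$\rho(x)=\rho(L)+O_L(\delta(N))$.
\end{lemma}

\begin{proof} Let $e$ be the order of $\theta$. The point $ex$ lies on $\R m$ and
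has order $n\ge N/e$. Apply Lemma~\ref{count} with $v=m/n$.
\end{proof}

\begin{lemma}\label{minkowski} Some line $L$ through $x$ has
$|\rho(x)-\rho(L)|\le\frac32N^{2/3}\delta(N)$.
\end{lemma}

\begin{proof} Use the first three coordinates on the hyperplane $\sum v_i=0$. Then
$\Lambda_x$ has covolume $1/N$. The set $|v|\le2t$ is the difference body of a
tetrahedron of volume $t^3/6$, so it has volume $20t^3/6$. For $t=\frac32N^{-1/3}$
this exceeds $8/N$. Apply Minkowski's theorem and Lemma~\ref{count}.
\end{proof}

For a triangle group there is a more useful choice. Consider the three lines
\[L_1:\ a=\Bigl(\frac tp,\frac tq,\frac tr\Bigr),\qquad
L_2:\ a=\Bigl(\frac1p,\frac tq,\frac tr\Bigr),\qquad
L_3:\ a=\Bigl(\frac1p,\frac1q,t\Bigr).\]

\begin{lemma}\label{three} If $p\le q\le r$ is a hyperbolic triple, then for some $i$,
\[|\rho(\Delta)-\rho(L_i)|\le\frac6{r^{1/4}}\prod_{\ell\mid2pqr}\frac{2\ell}{\ell-1}.\]
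\end{lemma}

\begin{proof} The level divides $2pqr$. Apply the linear part of the map
$a\mapsto x(a)$ to
\[(2/p,2/q,2/r),\qquad(0,2p/q,2p/r),\qquad(0,0,2pq/r).\]
This gives vectors $v\in\Lambda_x$ lifting $2x$, $2px$ and $2pqx$, and directed
along $L_1$, $L_2$ and $L_3$. They satisfy $\frac12|v|\le6/p$, $4p/q$ and $2pq/r$
respectively. Since $(1/p)^2(p/q)(pq/r)=1/r$, one of the ratios $1/p$, $p/q$,
$pq/r$ is at most $r^{-1/4}$. Apply Lemma~\ref{count}.
\end{proof}

\section{The Regime where $p$, $q$, $r$ all Grow}\label{sec:grow}

\subsection{Reduction to a sum over pairs}

\begin{lemma}\label{L1} If $(p,q,r)$ lies in a lean family of index $j$ of the
form $n\cdot(p_0,q_0,r_0)$, then $\rho(L_1)=\frac14(1-\frac1j)$. Otherwise
$\rho(L_1)\ge\frac14$.
\end{lemma}

The proof occupies this section. The line $L_1$ has base point
$(\frac12,\frac12,\frac12,\frac12)$, and
\[|m_1+m_2|:|m_1+m_3|:|m_1+m_4|=\tfrac1p:\tfrac1q:\tfrac1r.\]
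So no two entries of $m$ sum to zero, and at most one entry vanishes. Permuting
or negating $m$ only permutes $p,q,r$.

From here to the end of the section, $a,b,c,d,s$ denote positive integers. Put
$y_{ab}=\gcd(a,b)^2/(ab)$, and call $a,b$ \emph{alike} if they have the same
$2$-adic valuation. We use two facts repeatedly.
\begin{enumerate}
\item[(i)] $y_{ac}\ge y_{ab}y_{bc}$, as one checks prime by prime.
\item[(ii)] If $a,b$ are alike, then $1/y_{ab}$ is an odd integer, and
$y_{ab}\le1/15$ unless one divides the other.
\end{enumerate}
For two entries of $m$ with absolute values $a,b$, the number $w_{ab}=-c_{ij}$ of
Lemma~\ref{formula} is as follows.
\begin{center}
\begin{tabular}{ccc}
\toprule
& same sign & opposite signs\\
\midrule
alike & $-y_{ab}$ & $y_{ab}$\\
not alike & $y_{ab}/2$ & $-y_{ab}/2$\\
\bottomrule
\end{tabular}
\end{center}
Let $W$ be the sum of these numbers over all pairs of nonzero entries.

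If $m=(u,v,-u-v,0)$ with $u,v>0$, then $12\rho(L_1)=3-2W$. When $u,v$ are odd,
$W<0$. When $u$ is odd and $v$ is even,
\[W=\frac1{2uv}+\frac1{u(u+v)}-\frac1{2v(u+v)}=\frac3{2u(u+v)}.\]
This gives the first row of Definition~\ref{lean}. If no entry vanishes, then
$12\rho(L_1)=4-2W$, and Lemma~\ref{L1} follows from the next statement.

\begin{lemma}\label{seven} Suppose no entry of $m$ vanishes and $W>1/2$. Then, up
to order and sign, $m$ appears in the following table.
\begin{center}
\begin{tabular}{cccc}
\toprule
$m$ & $W$ & $p:q:r$ & $\rho(L_1)$\\
\midrule
$(1,2,4,-7)$ & $5/7$ & $5:6:10$ & $3/14$\\
$(2,3,4,-9)$ & $2/3$ & $30:35:42$ & $2/9$\\
$(1,9,-3,-7)$ & $2/3$ & $3:5:15$ & $2/9$\\
$(3,6,-2,-7)$ & $4/7$ & $4:9:36$ & $5/21$\\
$(1,15,-5,-11)$ & $6/11$ & $5:8:20$ & $8/33$\\
$(1,15,-3,-13)$ & $34/65$ & $3:4:24$ & $16/65$\\
$(1,21,-7,-15)$ & $18/35$ & $21:33:77$ & $26/105$\\
\bottomrule
\end{tabular}
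\end{center}
\end{lemma}

Each $w$ is either $1/3$ or at most $1/4$. If two entries are equal, say with
absolute values $a,a,c,d$, then $W=-1+2w_{ac}+2w_{ad}+w_{cd}$. This is at most
$1/2$, because $w_{ac}=w_{ad}=1/3$ forces $w_{cd}<0$. So the absolute values of
the entries are distinct. As $m$ is primitive with sum zero, either four or two
entries are odd.

\subsection{Four odd entries}

Suppose $m=(a,b,c,-s)$. By (i), $W\le e_1-e_2$, where $e_1,e_2$ are the elementary
symmetric functions of $y_{as},y_{bs},y_{cs}$. This bound increases in each
variable. The largest of $a,b,c$ exceeds $s/3$, so it does not divide $s$. Hence
the three variables are at most $\frac13,\frac15,\frac1{15}$ in some order, and
$W\le\frac{112}{225}<\frac12$.

Suppose $m=(a,b,-c,-d)$, where we may take $a<c<d<b$. Then $b<2d$, so
$y_{bd}\le\frac1{15}$, and
\[W=y_{ac}+y_{cb}+y_{bd}+y_{da}-y_{ab}-y_{cd}.\]
The positive terms are the sides of a quadrilateral, and the negative ones are
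its diagonals. If $y$ is one side, $y',y''$ are the adjacent sides and $y'''$ is
the opposite one, then (i) gives $W\le y+(1-y)(y'+y'')+y'''$. This is at most
$\frac{22}{45}$ if three sides are at most $\frac1{15}$. So at least two of the
relations $a\mid c$, $a\mid d$, $c\mid b$ hold.

If $a>1$, primitivity forces $b=hc$ and $d=h'a$ with $\gcd(a,c)=1$. From
$(h-1)c=(h'-1)a$ we get $h\ge7$ and $h'\ge11$, so
$W<\frac17+\frac1{11}+\frac2{15}<\frac12$. Hence $a=1$.

Suppose $c\nmid b$. For $c\ge5$ we have $W<\frac15+\frac17+\frac2{15}<\frac12$.
For $c=3$ we have $b=d+2$ and $W\le\frac13+\frac7{3bd}\le\frac25$.

So $b=hc$ and $d=(h-1)c+1$, and
\[1-W=\Bigl(1-\frac1c\Bigr)\Bigl(1-\frac1h-\frac1d\Bigr)-y_{bd}.\]
Here $1<b/d<3/2$, so $y_{bd}\le\frac1{35}$. The product increases with $c$ and
$h$, and it exceeds $\frac12+\frac1{35}$ at $(c,h)=(3,7),(5,5),(9,3)$. This leaves
$(c,h)=(3,3),(3,5),(5,3),(7,3)$, which are the four odd rows of the table.

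\subsection{Two odd entries, and three entries of one sign}

Write $m=(a,b,c,-s)$ with $a\equiv s\bmod2$ and $b<c$. Put $y=\max(w_{as},0)$ and
$Y=y_{ab}+y_{ac}$. By (i),
\[W\le G+w_{bc},\qquad\text{where }G=y+\tfrac12(1-y)Y.\]
If $b,c$ are alike, then $w_{bc}\le-y_{ab}y_{ac}$. The resulting bound is affine in
each of $y_{ab},y_{ac}\in[0,\frac12]$. Checking the corners gives
$W\le y+\frac14(1-y)\le\frac12$. So $b,c$ are even and not alike, and $a,s$ are
odd.

If $c=2b$, then $Y=3/(2ab)$ and we need $G>\frac14$. For $a=1$ we find
$G=\frac{13}{4(1+3b)}$, and for $a=3$ we find $G=\frac5{4(1+b)}$. For $a\ge5$ we
have $a\nmid s$, so $G\le\frac1{15}+\frac3{40}$. Thus $b=2$ and $a\in\{1,3\}$,
which gives the first two rows.

If $c\ne2b$, then $w_{bc}\le\frac18$, $Y\le\frac58$, $b+c\ge10$ and $bc\ge16$. We
need $G>\frac38$, which forces $y>\frac1{11}$. So $a\mid s$ and $s\le9a$. Then
$a\ge3$ and $a$ is prime to $bc$, whence $Y=\frac1a(\frac1b+\frac1c)\le\frac14$.
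This in turn forces $y=\frac13$, that is, $b+c=2a$. But then
$Y=2/(bc)\le\frac18$ and $G\le\frac38$, a contradiction.

\subsection{Two odd entries, and two entries of each sign}

If the odd entries have the same sign, at most one $w$ is positive. So
$m=(a,b,-c,-d)$ with $a,c$ odd and $b,d$ even. With $Y=y_{ab}+y_{cd}$,
\begin{equation}\label{mixed}
W=y_{ac}+w_{bd}+\tfrac12(Y-y_{ad}-y_{bc}).
\end{equation}
By (i), $y_{ad}+y_{bc}\ge Y\max(y_{ac},y_{bd})$.

Suppose $b,d$ are not alike. Then $Y\le\frac34$ and
$W<y_{ac}+\frac12(1-y_{ac})Y$. So $y_{ac}=\frac13$, say $c=3a$, and $Y>\frac12$.
As $b=d+2a\ne2a$, this requires $d=2c$. But $m=(1,8,-3,-6)$ has $W=\frac12$. Hence
$b,d$ are alike, and consequently $a\equiv c\bmod4$.

Suppose $b=2a$; the case $d=2c$ is symmetric. Write $d=2e$, so that $e$ is odd,
$c+2e=3a$, $c\ne e$, and $a$ is prime to $ce$. Then~\eqref{mixed} becomes
\[4W-1=\frac3a\Bigl(\frac1c+\frac1e\Bigr)+y_{ce}\le\frac4a+\frac13,\]
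so $a\le5$. The possibilities are $(a,c,e)=(3,7,1),(5,13,1),(5,9,3),(5,1,7)$, with
$4W-1=\frac97,\frac{47}{65},\frac35,\frac{29}{35}$. Only the first has
$W>\frac12$, and it gives the fourth row.

In the remaining case $Y\le\frac13$. Indeed, both terms are at most $\frac16$
unless $4$ exactly divides $b$ and $d$, and then they are at most $\frac14$ and
$\frac1{12}$, since $a\ne c$. Let $y\ge y'$ be the numbers $y_{ac},y_{bd}$, so that
\[W\le y+y'+\tfrac16(1-y).\]
They cannot both be $\frac15$, as $c-a=b-d$ would then make an odd entry equal to
an even one. So $y\le\frac15$ would give $W\le\frac13+\frac17<\frac12$. Thus
$y=\frac13$, and since $a\equiv c\bmod4$ we may assume $b=3d$ and $c=a+2d$. Now
$W\le\frac49+\frac1{ac}$, which forces $a=1$. But then~\eqref{mixed} gives
$W\le\frac13+\frac1{3c}<\frac12$. This proves Lemmas~\ref{seven}
and~\ref{L1}. \qed

\section{The Regime where $p$ Stays Fixed}\label{sec:fixed}

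\subsection{One fixed angle}

\begin{lemma}\label{L2} Let $p\le q\le r$. Then $\rho(L_2)\ge\frac14$, unless $p=6$
and $r=2q$, in which case $\rho(L_2)=\frac29$.
\end{lemma}

\begin{proof} If $q=r$, then~\eqref{twoconst} and Lemma~\ref{norm} give
$\rho(L_2)=2\,\E\|k/(2p)\|\ge\frac13$. Otherwise $m=(u,-u,v,-v)$, where
$u/v=(r+q)/(r-q)$ in lowest terms and $u>v>0$. Lemma~\ref{formula}, with base
point $x(1/p,0,0)$, gives
\[3\rho(L_2)=1-\beta(1/p)-\frac{\beta(\eta)-\beta(\xi)}{uv},\]
where
\[\xi=\frac{u+v}2+\frac{u+v}{2p},\qquad\eta=\frac{u+v}2-\frac{u-v}{2p}.\]
Modulo $1$ we have $\xi-\eta=u/p$ and $\xi+\eta=v/p$.

Suppose $\eta=0$. Then $\xi$ has order $p$, and
$3\rho(L_2)=(1-\beta(1/p))(1-\frac1{uv})$. Also $p\mid u-v$, and $2p\mid u-v$ if
$p$ is even. So $uv\ge4$ always, and $uv\ge13$ if $\beta(1/p)>0$. Since
$\frac56\cdot\frac{12}{13}>\frac34$, the claim follows.

Suppose $\eta\ne0$, so that $J:=\beta(\eta)-\beta(\xi)\le\frac23$. We must decide
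whether
\[J\le uv\,\bigl(\tfrac14-\beta(1/p)\bigr).\]

If $\beta(1/p)<0$, this is clear for $uv\ge3$. For $uv=2$ we have
$\xi\ne\frac12$, so $J\le\frac12$.

If $p\ge12$, the right side is at least $5uv/28$, which suffices for $uv\ge4$. For
$uv\le3$, the orders of $\eta$ and $\xi$ are at least $p$ and $p/3$, so
$J\le4/p<5/14$.

This leaves $p=6$ and $p=10$, where the right side is $uv/12$ and $3uv/20$. If
$u+v$ is odd, then $\xi$ and $\eta$ have orders divisible by $4$, so
$J\le\frac1{24}+\frac18=\frac16$, which suffices. So does $uv\ge8$. There remain
$v=1$ and $u=3,5,7$. For $p=6$ we find $J=\frac12,\frac16,-\frac16$, and for $p=10$
we find $J=\frac3{10},-\frac3{10},\frac3{10}$. The only failure is $p=6$, $u=3$.
Then $r=2q$ and $3\rho(L_2)=\frac23$.
\end{proof}

\subsection{Two fixed angles}

\begin{lemma}\label{L3} For all $2\le p\le q$ we have $\rho(L_3)\ge\frac14$.
\end{lemma}

\begin{proof} Here $m=(1,-1,-1,1)$, and Lemma~\ref{formula} gives
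\[3\rho(L_3)=1-\beta\bigl(\tfrac1p\bigr)-\beta\bigl(\tfrac1q\bigr)
+\tfrac12\beta\bigl(\tfrac1p+\tfrac1q\bigr)+\tfrac12\beta\bigl(\tfrac1p-\tfrac1q\bigr).\]
Since $\beta(\xi)\ge-|\xi|$, we are done if
$\beta(1/p)+1/p+\beta(1/q)\le\frac14$. This holds for $p\ge12$. For $p<12$ it holds
unless $p=6$ or $(p,q)=(4,6),(10,10),(10,14),(10,15)$. In these four cases
$\rho(L_3)=\frac13,\frac25,\frac27,\frac3{10}$.

For $p=6$ we must show that
\[2\beta\bigl(\tfrac1q\bigr)-\beta\bigl(\tfrac16+\tfrac1q\bigr)-\beta\bigl(\tfrac16-\tfrac1q\bigr)\le\tfrac16.\]
Write $q=2^e3^fq'$ with $q'$ prime to $6$. By multiplicativity, the left side is
$c\,\beta(1/q')$, with $c$ as follows.
\begin{center}
\begin{tabular}{cccc}
\toprule
& $e=0$ & $e=1$ & $e\ge2$\\
\midrule
$f=0$ & $5/3$ & $-1/3$ & $-4^{2-e}/3$\\
$f=1$ & $-1/3$ & $-1/3$ & $4^{2-e}/6$\\
$f\ge2$ & $-9^{1-f}$ & $9^{1-f}$ & $0$\\
\bottomrule
\end{tabular}
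\end{center}
If $e=f=0$, then $q'>1$ and $\beta(1/q')\le\frac1{35}$. Otherwise
$-\frac13\le c\le\frac16$ and $-\frac15\le\beta(1/q')\le1$. In both cases the
inequality follows.
\end{proof}

\section{Finishing the Proofs}\label{sec:end}

\subsection{Proof of Theorem~\ref{A}}

Each lean family lies on a single line, whose density is $\frac14(1-\frac1j)$ by
Lemmas~\ref{L1} and~\ref{L2}. So (1) follows from Lemma~\ref{fixedline}.

For any triple, let $L_i$ be the line given by Lemma~\ref{three}. By
Lemmas~\ref{L1}, \ref{L2} and~\ref{L3}, either $\rho(L_i)\ge\frac14$, or the triple
lies in a lean family of index $j$ and $\rho(L_i)=\frac14(1-\frac1j)$. This
proves~(2).

Since $\rho(\Delta)-\rho(L_i)\to0$ as $r\to\infty$, the same alternative shows that
every limit point below $\frac14$ equals $\frac14(1-\frac1j)$ for some index $j$.
It also gives the last assertion of~(3). Every index is odd and at least $3$, and
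$j=2g+1$ occurs for $(u,v)=(1,2g)$. Finally,
$\frac14(1-\frac1{2g+1})=\frac g{4g+2}$. \qed

\subsection{Proof of Theorem~\ref{B}}

Let $L$ be the line of Lemma~\ref{minkowski}. It contains $x$, so it is not
special. Theorem~\ref{lines} then gives the inequalities with $\frac32N^{2/3}$ in
place of $C$.

For all but finitely many $x$ we have $|\rho(x)-\rho(L)|<\frac1{30}$. If such an
$x$ has $\rho(x)\notin[\frac16,\frac23]$, then $L$ is one of the finitely many
lines of Lemma~\ref{finite}. Applying Lemma~\ref{fixedline} and
Theorem~\ref{lines} to these lines gives the constant $C$.

By~\eqref{twoangles} and Lemma~\ref{fixedline}, $\rho(\Delta(2,3,n))\to\frac23$.
For the remaining assertion, let $n$ be a product of an odd number of distinct
primes congruent to $7\bmod12$, and take the triple $(2n,3n,6n)$. Its level is
$N=6n$, and its conjugates are the points
$(\frac12+3t,\frac12,\frac12-t,\frac12-2t)$ with $t=k/N$. Such a point is spherical
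exactly when $\frac16<\|t\|<\frac14$. The number of positive integers $k\le sN$
prime to $N$ is
\[s\varphi(N)-\sum_{d\mid N}\mu(d)\{sN/d\},\]
where $\mu$ now denotes the M\"obius function. For $s=\frac16$ the sum vanishes,
because $N$ has a prime factor congruent to $1\bmod6$. For $s=\frac14$ the terms
with $d$ odd cancel. Writing $\chi$ for the nontrivial character modulo $4$, the
others contribute $\frac14\prod_{\ell\mid3n}(\chi(\ell)-1)=2^{\omega(N)}/8$. Hence
\[\rho=\frac2{\varphi(N)}\Bigl(\frac{\varphi(N)}{12}-\frac{2^{\omega(N)}}8\Bigr)
=\frac16-\frac{\delta(N)}4.\]
(For $n=7$ this is zero, and we recover the member $(14,21,42)$ of the Hilbert
series.) \qed

\subsection{Proof of Corollary~\ref{C}}

Let $n$ be the least common multiple of $p,q,r$. Then $n\mid N\mid2n$, and
$[K:\Q]\le\varphi(2n)/2\le\varphi(N)$. A special hyperbolic triple has density
zero, so there are only finitely many of them by Theorem~\ref{A}. For the others,
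multiply the lower bound of Theorem~\ref{B} by $[K:\Q]$. This proves~(1).

For (2) it suffices to show that
$\frac32N^{-1/3}\prod_{\ell\mid N}\frac{2\ell}{\ell-1}<\frac1{12}$. If
$\omega(N)\le18$, the product is at most
$\prod_{\ell\le61}\frac{2\ell}{\ell-1}<2^{21}$, and
$\frac32\cdot10^{-23/3}\cdot2^{21}<0.07$. If $\omega(N)>18$, the eighteen smallest
prime factors of $N$ already have product greater than $10^{23}$. Each further
prime contributes a factor $2\ell^{2/3}/(\ell-1)<1$. \qed

\end{document}
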